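# Nearly optimal volume bounds for fibered hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brock and Bromberg proved that the mapping torus of a pseudo-Anosov map ψ of a surface S has volume at most (3/2)·area(S)^{1/2}·‖ψ‖_WP. We replace 3/2 by 0.4981 and show that it cannot be replaced by 0.495. We also show that the optimal constant in the Kojima–McShane volume–entropy inequality, originally 3π, lies between 3.033 and 3.043. Both upper bounds hold for closed and punctured surfaces. Finally, we improve Schlenker's quasi-Fuchsian volume bound by the same factor, and we show that the bounded error term in the Brock–Bromberg asymptotic formula for convex core volume converges.

## 1. Introduction

Let $S$ be a connected oriented surface of finite type with $\chi(S)<0$, and put $A=2\pi|\chi(S)|$. A point $X\in\mathrm{Teich}(S)$ carries a hyperbolic metric $\rho|dz|^2$ of area $A$. Let $\mathrm{QD}(X)$ be the space of integrable holomorphic quadratic differentials $q=\phi\,dz^2$. We write $|q|=|\phi|/\rho$, and we pair $q$ with a Beltrami differential $\mu$ by $(q,\mu)=\operatorname{Re}\int\phi\mu\,dx\,dy$. The Teichmüller and Weil–Petersson norms are dual to $\int|q|\,dA$ and $(\int|q|^2dA)^{1/2}$. These are the normalizations of [BB2].

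For a pseudo-Anosov class $\psi$, let $M_\psi$ be the hyperbolic mapping torus, $\|\psi\|_{WP}$ the Weil–Petersson translation length, and $\lambda(\psi)$ the dilatation. The Teichmüller translation length is $\log\lambda(\psi)$. Let $V(X,Y)$ be the volume of the convex core of the quasi-Fuchsian manifold $Q(X,Y)$.

### Previous results

For closed $S$, Brock–Bromberg [BB2] and Kojima–McShane [KM] proved
$$V(\psi^{-n}X,\psi^nX)=2n\operatorname{vol}(M_\psi)+O(1).\tag{1.1}$$
Masai–Matsuda [MM] recently proved (1.1) for the once-punctured torus and the four-punctured sphere. For closed $S$, Schlenker [Sc] proved
$$V(X,Y)\le \tfrac32\sqrt A\,d_{WP}(X,Y)+K_S.\tag{1.2}$$
The main consequences, drawn in [BB2] and [KM], are
$$\operatorname{vol}(M_\psi)\le\tfrac32\sqrt A\,\|\psi\|_{WP},\qquad \operatorname{vol}(M_\psi)\le3\pi|\chi(S)|\log\lambda(\psi).\tag{1.3}$$
The second follows from the first by the Cauchy–Schwarz inequality $\|\psi\|_{WP}\le\sqrt A\log\lambda(\psi)$.

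Recently Rudd [Ru] used scalar curvature to improve the first constant in (1.3) for closed surfaces. He deduced an improvement of the second by Cauchy–Schwarz.

### New results

Put
$$m_*=\frac{\sqrt{4081}-49}{60},\qquad c_1=\sqrt{m_*}=0.49804\ldots,\qquad c_2=\frac{11\pi}{4\sqrt2}\,c_1=3.0425\ldots$$

**Theorem A.** *For every pseudo-Anosov class $\psi$ on a closed or punctured surface $S$,*
$$\operatorname{vol}(M_\psi)\le c_1\sqrt A\,\|\psi\|_{WP}\qquad\text{and}\qquad\operatorname{vol}(M_\psi)\le c_2\,|\chi(S)|\log\lambda(\psi).$$

**Theorem B.** *There are pseudo-Anosov classes on closed surfaces of arbitrarily large genus with*
$$\operatorname{vol}(M_\psi)>0.495\sqrt A\,\|\psi\|_{WP}\qquad\text{and}\qquad\operatorname{vol}(M_\psi)>3.033\,|\chi(S)|\log\lambda(\psi).$$

Thus $c_1$ is within $0.7\%$ of the optimal constant, and $c_2$ is within $0.4\%$. We do not determine the optimal constants exactly.

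The full text of [Ru] was not available to me, so I do not quote its constant or compare it directly with $c_1$. Theorem B gives a comparison that does not depend on its value. Every valid Weil–Petersson constant exceeds $0.495$, so every entropy constant deduced from one by Cauchy–Schwarz exceeds $2\pi\cdot0.495>3.11$. The entropy bound in Theorem A is therefore strictly stronger than any bound obtained that way, including the one in [Ru].

We also strengthen (1.2) and (1.1).

**Theorem C.** *For closed $S$ there is $K_S$ such that $V(X,Y)\le c_1\sqrt A\,d_{WP}(X,Y)+K_S$ for all $X,Y$.*

By (1.1) and Theorem B, the constant $c_1$ cannot be replaced by $0.495$ here either.

**Theorem D.** *For closed $S$, pseudo-Anosov $\psi$ and $X\in\mathrm{Teich}(S)$, the sequence $V(\psi^{-n}X,\psi^nX)-2n\operatorname{vol}(M_\psi)$ converges.*

### Method

The Gauss equation for minimal surfaces in hyperbolic 3-manifolds defines a convex body in $\mathrm{QD}(X)$, and hence a norm $F$ on tangent vectors to Teichmüller space (§2). We prove that $\operatorname{vol}(M_\psi)$ is at most the $F$-length of any path from $X$ to $\psi X$ (§3). Like [Ru], this step uses scalar curvature.

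A one-line estimate of the convex body then gives the constants $1/2$ and $\pi$. To go below these, we prove moment inequalities showing that $|q|$ cannot be nearly constant when $q$ is holomorphic (§4). Theorems A–D are proved in §§5–8.

## 2. The Gauss equation and a norm

In §§2–4, $S$ is closed. Unless otherwise indicated, integrals and $\Delta=\operatorname{div}\nabla$ refer to the hyperbolic metric on $X$. Set
$$G(u,q)=\Delta u+1-e^{2u}-|q|^2e^{-2u}.$$
The equation $G(u,q)=0$ is the Gauss equation studied by Uhlenbeck [Uh]. Its linearization in $u$ is $-L$, where
$$L=-\Delta+2e^{2u}-2|q|^2e^{-2u}.$$
A solution is *stable* if the first eigenvalue of $L$ is nonnegative. Define
$$\mathcal U(X)=\{q\in \mathrm{QD}(X): G(u,q)\ge0\text{ for some smooth }u\},\qquad F(\mu)=\sup_{q\in\mathcal U(X)}(q,\mu).$$
Bronstein and Smith [BS] study a related convex set and related Finsler metrics in the almost-Fuchsian setting. Stable solutions go back to [Uh]. We prove the facts we need.

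**Lemma 2.1.**

1. *$\mathcal U(X)$ is a bounded convex neighborhood of $0$.*
2. *For each $q\in\mathcal U(X)$ there is a stable solution $u\le0$ of $G(u,q)=0$.*
3. *If $h_t$, $t\in[0,1]$, is a smooth family of hyperbolic metrics, then $\{(t,q):q\in\mathcal U(S,h_t)\}$ is compact.*

*Proof.* (1) With $v=e^u$ we have
$$vG=\Delta v+v-\frac{|\nabla v|^2}{v}-v^3-\frac{|q|^2}{v}.$$
This is concave in $(v,q)$ for $v>0$, so $\mathcal U(X)$ is convex. The choice $e^{2u}=1/2$ shows that it contains every $q$ with $\sup|q|\le1/2$. Integrating $G\ge0$ gives $2\int|q|\le A$.

(2) Suppose $G(\underline u,q)\ge0$. Evaluating at a maximum shows $\underline u\le0$. Since $G(0,q)\le0$, monotone iteration gives a largest solution $u$ with $\underline u\le u\le0$. If the first eigenvalue of $L$ were negative, with eigenfunction $\varphi>0$, then $G(u+\epsilon\varphi,q)>0$ for small $\epsilon>0$. This would produce a larger solution.

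(3) Let $u$ be as in (2). Testing stability with $e^{-u}$, and multiplying the equation by $e^{-2u}$, we get
$$\int e^{-2u}|\nabla u|^2+2A\ge2\int|q|^2e^{-4u},\qquad 2\int e^{-2u}|\nabla u|^2=A-\int e^{-2u}+\int|q|^2e^{-4u}.$$
Hence
$$\int e^{-2u}+3\int|q|^2e^{-4u}\le5A.$$
Since $q$ is holomorphic and bounded in $L^1$, it is bounded in every $C^k$, uniformly in $t$. As $u\le0$, the last inequality bounds $u$ and $\Delta u$ in $L^2$. So $u$ is bounded in $W^{2,2}\subset C^{1/2}$, and then in every $C^k$ by elliptic regularity. Compactness follows. ∎

For a smooth function $\ell>0$ and a smooth Beltrami differential $\mu$ on $X=(S,h)$, define
$$J(u;\ell,\mu)=\frac12\int e^u\Big(\ell\,(1+\Delta u-e^{2u})+\frac{|\mu|^2}{\ell}\Big),\qquad E_h(\ell,\mu)=\sup_{u\in C^\infty(S)}J(u;\ell,\mu).$$
In terms of $v=e^u$,
$$2J=\int\Big(\ell+\Delta\ell+\frac{|\mu|^2}\ell\Big)v-\ell\,\frac{|\nabla v|^2}{v}-\ell v^3.\tag{2.1}$$
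In particular $J$ is concave in $v$, and $0\le E_h<\infty$.

**Lemma 2.2.** *$E_h(\ell,\mu)$ is convex in $(\ell,\mu)$. It is upper semicontinuous in $(h,\ell,\mu)$ for the smooth topology.*

*Proof.* For fixed $u$, $J$ is convex in $(\ell,\mu)$, which gives the first claim.

For the second, write (2.1) as $\int\big(av-b(dv,dv)/v-cv^3\big)$ with respect to a fixed area form, where $b$ and $c$ are positive. Let $0<\eta<1/2$. Sufficiently nearby data have coefficients with $|a'-a|\le\eta$, $b'\ge(1-\eta)b$ and $c'\ge(1-\eta)c$. Then
$$2J'\le2(1-2\eta)J+\eta\int\big((1+2|a|)v-cv^3\big)\le2E_h(\ell,\mu)+C\eta,$$
with $C$ independent of $v$ and $\eta$. ∎

**Lemma 2.3 (duality).** *For every smooth $\mu$ and every $\epsilon>0$, there are a smooth function $\ell>0$ and a smooth vector field $\xi$ with $E_h(\ell,\mu-\bar\partial\xi)\le F(\mu)+\epsilon$.*

*Proof.* By Serre duality, a smooth Beltrami differential annihilates $\mathrm{QD}(X)$ exactly when it has the form $\bar\partial\xi$. If $F(\mu)=0$, we can therefore arrange $\mu-\bar\partial\xi=0$. A small constant $\ell$ then works, because $E_h(\ell,0)\le\ell A$.

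Suppose $F(\mu)>0$. Choose $q\in\mathcal U(X)$ with $(q,\mu)=F(\mu)$. Then $q\ne0$, and $q$ is not an interior point of $\mathcal U(X)$. Let $u$ be a stable solution and $N>0$ a first eigenfunction of $L$. If the eigenvalue were positive, then $G(u-sN,q)>0$ for small $s>0$, and $q$ would be interior. Hence $LN=0$.

Write $q=\phi\,dz^2$ and put $\nu=Ne^{-2u}\bar\phi/\rho$. We claim that for $r\in\mathrm{QD}(X)$,
$$(r,\nu)<0\ \Longrightarrow\ (r,\mu)\le0.\tag{2.2}$$
Let $b=\frac{d}{ds}\big|_{s=0}G(u,q+sr)$. Then $\int Nb=-2(r,\nu)>0$. Put $c=\int Nb/\int N>0$. The kernel of $L$ is spanned by $N$, so we can solve $L\varphi=b-c$. Then
$$G(u+s\varphi,q+sr)=sc+O(s^2)>0$$
for small $s>0$. Thus $q+sr\in\mathcal U(X)$, and (2.2) follows from the maximality of $q$.

By (2.2), the nonzero real functionals $(\cdot,\mu)$ and $(\cdot,\nu)$ are positive multiples of each other. Rescale $N$ to make them equal. Then $\nu=\mu-\bar\partial\xi$ for some $\xi$.

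Take $\ell=Ne^{-u}$. By the Gauss equation, both terms in the integrand of $J(u;\ell,\nu)$ equal $N|q|^2e^{-2u}$. Therefore
$$J(u;\ell,\nu)=\int N|q|^2e^{-2u}=(q,\nu)=F(\mu).$$
Moreover, for every smooth $\varphi$,
$$2\frac d{ds}\Big|_{s=0}J(u+s\varphi;\ell,\nu)=\int 2N|q|^2e^{-2u}\varphi+N(\Delta\varphi-2e^{2u}\varphi)=-\int\varphi\,LN=0.$$
Since $J$ is concave in $e^u$, this critical point is a global maximum. So $E_h(\ell,\nu)=F(\mu)$. ∎

## 3. Volume is bounded by length

We use the following consequence of Perelman's work; see [AST].

> If $M$ is a closed hyperbolic 3-manifold and $g$ is a metric on $M$ with scalar curvature $R\ge-6$, then $\operatorname{vol}(M,g)\ge\operatorname{vol}(M)$.

By scaling, $M$ has no metric with $R\ge0$. The negative case of the Yamabe problem [Tr] therefore gives a metric with $R=-6$ in every conformal class on $M$.

**Theorem 3.1.** *Let $S$ be closed and $\psi$ pseudo-Anosov. For every smooth path $X_t$, $t\in[0,1]$, with $X_1=\psi X_0$,*
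$$\operatorname{vol}(M_\psi)\le\int_0^1F(\dot X_t)\,dt.$$

*Proof.* Reparametrize the path to be constant near its endpoints. Represent it by a smooth family of hyperbolic metrics $h_t$, also constant near the endpoints. In a conformal coordinate for $h_t$, the trace-free part of $\dot h_t$ is $\rho(\bar\mu_t\,dz^2+\mu_t\,d\bar z^2)$, where $\mu_t$ represents $\dot X_t$.

By Lemma 2.1(3), $F(\mu_t)$ is bounded and upper semicontinuous in $t$. It therefore suffices to prove $\operatorname{vol}(M_\psi)\le\int_0^1\Phi$ for each continuous function $\Phi$ with $\Phi(t)>F(\mu_t)$.

*Step 1: choice of a conformal class.* By Lemmas 2.2 and 2.3, each $t_0$ has a neighborhood on which a single pair $(\ell,\xi)$ satisfies $E_{h_t}(\ell,\mu_t-\bar\partial_t\xi)<\Phi(t)$. Near both endpoints we use $\xi=0$ and the same small constant $\ell$.

Combine these pairs by a partition of unity in $t$. By the convexity of $E$, we obtain smooth families $\ell_t,\xi_t$ with
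$$E_{h_t}(\ell_t,\nu_t)<\Phi(t),\qquad\text{where }\nu_t=\mu_t-\bar\partial_t\xi_t.\tag{3.1}$$
On $S\times[0,1]$ consider the metric
$$g_0=\ell_t^2\,dt^2+(h_t)_{ij}(dx^i+\xi_t^i\,dt)(dx^j+\xi_t^j\,dt).$$
It is a product near the ends. Gluing the ends by the isometry given by $X_1=\psi X_0$ yields a smooth metric on $M_\psi$. Choose $u$ so that $g=e^{2u}g_0$ has $R=-6$.

*Step 2: total scalar curvature.* For the metric $g$, let $\mathbf n$, $B$ and $K$ be the unit normal, shape operator and Gauss curvature of the fibers. Let $H=\operatorname{tr}B$, and let $B_0$ be the trace-free part of $B$. We have the standard identities
$$R=2K+2\operatorname{Ric}(\mathbf n,\mathbf n)+|B|^2-H^2,$$
$$\operatorname{div}(\nabla_{\mathbf n}\mathbf n-H\mathbf n)=\operatorname{Ric}(\mathbf n,\mathbf n)+|B|^2-H^2.$$
They give
$$\int R\,dV_g=\int\big(2K+\tfrac12H^2-|B_0|^2\big)\,dV_g\ge\int\big(2K-|B_0|^2\big)\,dV_g.$$

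The second fundamental form of a fiber is $(2e^u\ell_t)^{-1}(\partial_t-\mathcal L_{\xi_t})(e^{2u}h_t)$. So $B_0$ has eigenvalues $\pm|\nu_t|/(e^u\ell_t)$. Also
$$K=-e^{-2u}(1+\Delta_{h_t}u),\qquad dV_g=e^{3u}\ell_t\,dA_{h_t}\,dt.$$
Since $R+2=-4$, we conclude that
$$\operatorname{vol}(M_\psi)\le\operatorname{vol}(M_\psi,g)=-\frac14\int(R+2)\,dV_g\le\frac12\int\big(-K-1+\tfrac12|B_0|^2\big)\,dV_g.$$
The right side equals $\int_0^1J(u(\cdot,t);\ell_t,\nu_t)\,dt$, which is at most $\int_0^1\Phi$ by (3.1). ∎

## 4. Moments of quadratic differentials

Fix $0\ne q\in\mathrm{QD}(X)$. Write $\langle f\rangle=A^{-1}\int f$ for the average over $X$, and set
$$P=|q|^2,\qquad m_j=\langle|q|^j\rangle.$$

**Proposition 4.1.** *Every nonzero holomorphic quadratic differential on a closed hyperbolic surface satisfies*
$$m_4\ge\frac87\,m_2^2\qquad\text{and}\qquad\frac{m_1^2}{m_2}+\frac{m_2^2}{16\,m_4}\le1.$$

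The key estimate (4.3) below is adapted from the low-order identities of the hyperbolic conformal bootstrap of Kravchuk–Mazáč–Pal [KMP] and Bonifacio [Bo]. They used such identities to bound Laplace eigenvalues.

*Proof.* Represent a tensor $\phi\,dz^k$ of weight $k\in\mathbb Z$ by its component $f=\rho^{-k/2}\phi$ in a unit frame. The operators
$$Df=\rho^{(k-1)/2}\partial_z(\rho^{-k/2}f),\qquad\bar Df=\rho^{-(k+1)/2}\partial_{\bar z}(\rho^{k/2}f)$$
raise and lower the weight by one. They obey the Leibniz rule and integration by parts, and complex conjugation exchanges them. On functions, $\Delta=4\bar DD$. Since the curvature is $-1$, we have $\bar DD-D\bar D=-k/2$ in weight $k$. Hence
$$\langle|Df|^2\rangle=\langle|\bar Df|^2\rangle+\tfrac k2\langle|f|^2\rangle.\tag{4.1}$$

Put $q_1=Dq$, $q_2=Dq_1$ and $Z=|q_1|^2$. Then $\bar Dq=0$ and $\bar Dq_1=-q$, so
$$\Delta P=4(Z-P),\qquad|\nabla P|^2=4PZ.$$
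Integrating $\Delta(P+\epsilon)^s$ and letting $\epsilon\to0$ gives $s\langle P^{s-1}Z\rangle=\langle P^s\rangle$ for $s\ge1$. In particular,
$$\langle Z\rangle=m_2,\qquad\langle|q|Z\rangle=\tfrac23m_3,\qquad\langle PZ\rangle=\tfrac12m_4.\tag{4.2}$$

Let $x=\langle Z^2\rangle$ and $y=\langle PZ\rangle$. Applying (4.1) to $q_1^2$, which has weight $6$, gives
$$\langle|q_1q_2|^2\rangle=y+\tfrac34x.$$
Integration by parts gives
$$\langle(q_2\bar q_1)(q\bar q_1)\rangle=-\langle q_1D(q\bar q_1^2)\rangle=2y-x.$$
By Cauchy–Schwarz, $(2y-x)^2\le y(y+\frac34x)$. This is the inequality $(x-4y)(x-\frac34y)\le0$. Thus $x\le4y$, that is,
$$\langle Z^2\rangle\le2m_4.\tag{4.3}$$

From (4.2) and (4.3),
$$16m_2^2=\langle Z+3P\rangle^2\le\langle(Z+3P)^2\rangle\le(2+3+9)\,m_4.$$
This is the first claim.

For the second, let $W=3Z-2P$. Then
$$\langle W\rangle=m_2,\qquad\langle|q|W\rangle=0,\qquad\langle W^2\rangle\le(18-6+4)\,m_4=16m_4.$$
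Now apply Bessel's inequality to the constant function $1$ and the orthogonal pair $|q|,W$. ∎

Suppose next that $q\in\mathcal U(X)$. Let $u$ solve the Gauss equation and put $w=e^{2u}$. The equation becomes
$$\tfrac12\Delta w=\frac{|\nabla w|^2}{2w}+w^2-w+P.\tag{4.4}$$
Averaging gives $m_2\le\langle w-w^2\rangle\le1/4$. With Theorem 3.1, this already yields the constants $1/2$ and $\pi$. The next estimate refines it.

**Proposition 4.2.** *If $q\in\mathcal U(X)$, then $28m_2+15m_4\le8$.*

*Proof.* Put $f=2+P$ and $d=16+P$. Using (4.4) and $P\Delta P=|\nabla P|^2-4P^2$, we compute
$$\operatorname{div}\Big(\frac f2\nabla w+\frac{wP}{2d}\nabla P\Big)=\mathcal Q+f(w^2-w+P)-\frac{2P^2}{d}\,w,$$
where
$$\mathcal Q=\frac f{2w}|\nabla w|^2+\frac{8+P}{d}\,\nabla w\cdot\nabla P+\frac{(32+P)\,w}{2d^2}|\nabla P|^2.$$
Since $(8+P)^2\le(2+P)(32+P)$, we have $\mathcal Q\ge0$. Averaging, and then maximizing pointwise over $w$, gives
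$$\langle fP\rangle\le\Big\langle\Big(f+\frac{2P^2}d\Big)w-fw^2\Big\rangle\le\Big\langle\frac f4+P^2\Big(\frac1d+\frac{P^2}{d^2f}\Big)\Big\rangle.$$
Because $P\le f$ and $d\ge16$,
$$\frac1d+\frac{P^2}{d^2f}\le\frac1d+\frac P{16d}=\frac1{16}.$$
Thus $2m_2+m_4\le\frac12+\frac14m_2+\frac1{16}m_4$, which is the claim. ∎

For $0\le m\le1/4$ define
$$\kappa(m)=\frac{15m^2}{64(2-7m)},\qquad\omega(m)=m\,(1-\kappa(m)).$$
Both $\kappa$ and $m\kappa$ have power series with nonnegative coefficients, and $(m\kappa)'(1/4)=75/128<1$. So $\kappa$ is increasing and convex, and $\omega$ is increasing and concave.

**Corollary 4.3.** *If $q\in\mathcal U(X)$, then $m_2\le m_*$ and $m_1^2\le\omega(m_2)\le\frac{121}{128}m_*$.*

*Proof.* The two propositions give
$$\tfrac87m_2^2\le m_4\le\frac{8-28m_2}{15}.$$
Hence $30m_2^2+49m_2-14\le0$, which means $m_2\le m_*$. Inserting the upper bound for $m_4$ into the second inequality of Proposition 4.1 gives $m_1^2\le\omega(m_2)\le\omega(m_*)$. Finally, $\kappa(m_*)=7/128$. ∎

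## 5. Proof of Theorem A

**Closed surfaces.** Corollary 4.3 bounds the $L^2$ and $L^1$ norms of the elements of $\mathcal U(X)$. By duality, every tangent vector $\mu$ satisfies
$$F(\mu)\le c_1\sqrt A\,\|\mu\|_{WP},\qquad F(\mu)\le\frac{11}{8\sqrt2}\,c_1A\,\|\mu\|_T=c_2|\chi(S)|\,\|\mu\|_T.$$
Apply Theorem 3.1 and take the infimum over paths.

**Punctured surfaces.** We use the branched covering argument of [BB2], which is credited there to Agol.

For large $k$, let $O_k$ be the hyperbolic orbifold obtained by replacing each puncture of $S$ with a cone point of order $k$. Its area is less than $A$. Choose a torsion-free characteristic subgroup of finite index $d$ in $\pi_1^{\rm orb}(O_k)$, and let $\tilde S\to O_k$ be the corresponding cover by a closed surface.

The class $\psi$ lifts to a class $\tilde\psi$ on $\tilde S$. Its mapping torus is a $d$-fold cover of the orbifold $M_k$ obtained by filling each cusp of $M_\psi$ along $k$ times the boundary slope of the fiber. By Thurston's Dehn filling theorem [Th], $M_k$ is hyperbolic for large $k$, and $\operatorname{vol}(M_k)\to\operatorname{vol}(M_\psi)$. In particular $\tilde\psi$ is pseudo-Anosov.

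Lifting complex structures gives a smooth map $\mathrm{Teich}(S)\to\mathrm{Teich}(\tilde S)$ that intertwines $\psi$ and $\tilde\psi$. By averaging over the deck group, the norms of a lifted vector $\tilde\mu$ can be computed using only invariant quadratic differentials. These are the lifts $\tilde q$ of the elements $q\in\mathrm{QD}(X)$.

By the Schwarz lemma, the orbifold metric $\rho_k$ is at most the cusped metric $\rho$. Thus
$$(\tilde q,\tilde\mu)=d\,(q,\mu),\qquad\|\tilde q\|_1=d\,\|q\|_1,\qquad\|\tilde q\|_2^2=d\int\frac{|\phi|^2}{\rho_k}\,dx\,dy\ge d\,\|q\|_2^2.$$
It follows that $\|\tilde\psi\|_{WP}\le\sqrt d\,\|\psi\|_{WP}$ and $\lambda(\tilde\psi)\le\lambda(\psi)$. Since $|\chi(\tilde S)|\le d\,|\chi(S)|$, the closed case gives
$$d\operatorname{vol}(M_k)\le c_1\,d\sqrt A\,\|\psi\|_{WP},\qquad d\operatorname{vol}(M_k)\le c_2\,d\,|\chi(S)|\log\lambda(\psi).$$
Divide by $d$ and let $k\to\infty$. ∎

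## 6. Proof of Theorem B

### A fibered orbifold

The figure-eight knot complement is the punctured torus bundle with monodromy $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Its dilatation is $\lambda=(3+\sqrt5)/2$, and $\log\lambda=0.962423\ldots$

We use Thurston's description [Th, Chapter 4] by two ideal tetrahedra, with shapes $z,w$ in the upper half-plane. The gluing equation is $z(1-z)w(1-w)=1$. The derivatives of the holonomies of the meridian and longitude are $w(1-z)$ and $z^2(1-z)^2$. The longitude is the boundary of the fiber.

For $0\le s\le2\pi/3$, let $z$ be the solution of $z(1-z)=e^{is}$ with $\operatorname{Im}z>0$, and put $w=1-\bar z$. This is a path of positively oriented solutions, starting at the complete structure. The logarithmic holonomy of the longitude is $2is$. That of the meridian is $2\log|1-z|$, which is real and nonzero for $s>0$. So at $s=2\pi/3$ the completion is a hyperbolic cone manifold. It is the closed torus bundle, with cone angle $4\pi/3$ along the zero section.

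This triangulation is the monodromy triangulation of the bundle (see [Gu]). The fiberwise involution $-I$ preserves each tetrahedron and permutes its vertices by a double transposition. It is therefore an isometry for all shapes.

The quotient of the cone manifold by $-I$ has cone angles $\pi$ and $2\pi/3$. It is thus a hyperbolic orbifold $\mathcal O$. It fibers over the circle, and the fiber is the orbifold $O=S^2(2,2,2,3)$, with $\chi(O)=-1/6$.

The two tetrahedra have the same angles, so $\operatorname{vol}(\mathcal O)$ is the volume of one of them. At $s=2\pi/3$ we have $z\approx-0.473561+0.444772\,i$. The triangle with vertices $0,1,z$ has acute angles $\alpha\approx0.293139$ and $\beta\approx0.460919$.

For $0<x<0.76$, the Lobachevsky function $\Lambda(x)$ differs from $x(1-\log2x)+x^3/18+x^5/900$ by less than $10^{-5}$. Its values give
$$\operatorname{vol}(\mathcal O)=\Lambda(\alpha)+\Lambda(\beta)-\Lambda(\alpha+\beta)\approx0.451066+0.503895-0.468343=0.486618,$$
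and in particular $\operatorname{vol}(\mathcal O)>0.4866$.

Let $S\to O$ be a characteristic cover of degree $d$ by a closed surface; $d$ can be arbitrarily large. The monodromy lifts to a pseudo-Anosov class $\psi$ with dilatation $\lambda$. We have $\operatorname{vol}(M_\psi)=d\operatorname{vol}(\mathcal O)$ and $A=\pi d/3$, so
$$\frac{\operatorname{vol}(M_\psi)}{A\log\lambda}=\frac{3\operatorname{vol}(\mathcal O)}{\pi\log\lambda}>0.4828.\tag{6.1}$$
Since $2\pi\cdot0.4828>3.033$, the entropy inequality of Theorem B follows.

### The Weil–Petersson length

Let $X_t$, $0\le t\le\log\lambda$, be one period of the Teichmüller axis of $\psi$, lifted from $\mathrm{Teich}(O)$. The quadratic differentials on $X_t$ that are invariant under the deck group form a complex line. The unit tangent vector $\mu_t$ is the Teichmüller Beltrami differential of an element $q_t$ of this line. Scale $q_t$ by a positive number so that it lies on $\partial\,\mathcal U(X_t)$, and let $m_j(t)$ be its moments.

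Averaging over the deck group preserves the pairing with $\mu_t$. It maps the convex set $\mathcal U(X_t)$ into itself, and it does not increase $L^2$ norms. So both norms of $\mu_t$ are realized on the invariant line, and Corollary 4.3 gives
$$\frac{F(\mu_t)}{A}=m_1(t)\le\sqrt{\omega(m_2(t))},\qquad\frac{\|\mu_t\|_{WP}}{\sqrt A}=\frac{m_1(t)}{\sqrt{m_2(t)}}\le\sqrt{1-\kappa(m_2(t))}.$$

Let $\bar m$ be the average of $m_2(t)$ over the period. By (6.1), Theorem 3.1 and Jensen's inequality,
$$\omega(\bar m)>0.4828^2>0.233.$$
Now $\kappa(0.245)=0.04936\ldots$ and $\omega(0.245)=0.23290\ldots$ Therefore $\bar m>0.245$. A second application of Jensen's inequality gives
$$\|\psi\|_{WP}\le\sqrt{1-\kappa(\bar m)}\,\sqrt A\,\log\lambda<0.9751\sqrt A\,\log\lambda.$$
Since $0.4828/0.9751>0.495$, this and (6.1) complete the proof. ∎

## 7. Proof of Theorem C

In this section, "bounded" and $O(1)$ refer to constants depending only on $S$. We use two known facts.

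**(a)** $V(X,Y)$ changes by a bounded amount when $X$ and $Y$ move a bounded Weil–Petersson distance. Indeed, $V$ differs by a bounded amount from the renormalized volume, which is Lipschitz in each variable [Sc].

**(b)** Every $X$ has a pants decomposition of bounded length (Bers). If a pants decomposition $\Pi$ has bounded length on $X$, then $X$ is a bounded distance from the noded surface $\mathcal N(\Pi)$ in the Weil–Petersson completion [Wo].

Choose pants decompositions $\Pi_1$ and $\Pi_2$ whose noded surfaces $\mathcal N_1$ and $\mathcal N_2$ are a bounded distance from $X$ and $Y$ respectively.

We may assume that $\Pi_1$ and $\Pi_2$ are at distance at least $3$ in the curve graph, so that they fill $S$. To see this, recall that the curve graph has infinite diameter and that there are finitely many topological types of pants decompositions. So there is $\Pi_2'$ at curve graph distance at least $6$ from $\Pi_2$, with $d_{WP}(\mathcal N(\Pi_2'),\mathcal N_2)$ bounded. One of $\Pi_2,\Pi_2'$ is at distance at least $3$ from $\Pi_1$.

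By Bonahon–Otal [BO], for each $\theta\in(0,\pi]$ there is a geometrically finite structure on $S\times\mathbb R$ with bending laminations $\theta\Pi_1$ and $\theta\Pi_2$. It is quasi-Fuchsian when $\theta<\pi$. When $\theta=\pi$ the curves are cusps, and doubling the convex core gives a finite-volume hyperbolic structure on
$$W=(S\times\mathbb R/\mathbb Z)\setminus\big(\Pi_1\times\{0\}\cup\Pi_2\times\{\tfrac12\}\big).$$

Let $Q(X_k,Y_k)$ be a structure with $\theta=\pi-\pi/k$. The double of its convex core is an orbifold filling of $W$ with cone angles $2\pi/k$. By Mostow rigidity and the Dehn filling theorem, $V(X_k,Y_k)\to\frac12\operatorname{vol}(W)$, and the lengths of the bending curves tend to $0$.

Sullivan's theorem [EM] says that the convex core boundary and the conformal boundary are uniformly bi-Lipschitz. So for large $k$, $\Pi_1$ has bounded length on $X_k$ and $\Pi_2$ has bounded length on $Y_k$. By (a) and (b),
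$$V(X,Y)\le\tfrac12\operatorname{vol}(W)+O(1).\tag{7.1}$$

We now use Dehn twists, as in the inradius estimate of [BB2]. Let $\tau_i$ be the multitwist about $\Pi_i$, and put $\psi_k=\tau_1^k\tau_2^{-k}$. The mapping tori $M_{\psi_k}$ are Dehn fillings of $W$ along slopes tending to infinity. So they are hyperbolic for large $k$, and their volumes tend to $\operatorname{vol}(W)$.

Translation length can be computed in the completion, where $\tau_i$ fixes $\mathcal N_i$. Hence
$$\|\psi_k\|_{WP}\le d_{WP}(\mathcal N_2,\tau_1^k\mathcal N_2)\le2\,d_{WP}(\mathcal N_1,\mathcal N_2)\le2\,d_{WP}(X,Y)+O(1).$$
Theorem A gives $\frac12\operatorname{vol}(W)\le c_1\sqrt A\,d_{WP}(X,Y)+O(1)$. Together with (7.1), this proves the theorem. ∎

## 8. Proof of Theorem D

This section is independent of the previous ones. It refines the proof of (1.1) in [BB2] by adding a rigidity step.

Write $Q_{a,b}=Q(\psi^{-a}X,\psi^bX)$ and $Q_n=Q_{n,n}$. Let $Q_\infty$ be the infinite cyclic cover of $M_\psi$, with deck transformation $\Psi$ in the class of $\psi$. Fix a shortest closed geodesic $\gamma$ on $X$. We use the following known results.

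**(I) Convergence** ([Mc]; see [BB2, §3]). We have $Q_n\to Q_\infty$ strongly. For fixed $N$, the sequences $Q_{N,b}$ and $Q_{a,N}$ converge strongly to singly degenerate manifolds $Q_{N,\infty}$ and $Q_{\infty,N}$. These converge strongly to $Q_\infty$ as $N\to\infty$. The limit sets also converge [Mc, Chapter 2], so the convex hulls converge on compact sets.

**(II) Inflexibility** ([BB1]; this is [BB2, Proposition 3.3], with its curve complex hypothesis verified in [BB2, §4]). There are volume-preserving, marking-preserving diffeomorphisms $\phi_n:Q_n\to Q_{n+1}$ with the following property. Given $\epsilon,R,L,\delta>0$, there is $N_0$ such that the following holds for all $N\ge N_0$ and $k\ge0$. Suppose $\mathcal K\subset Q_{N+k}$

- has diameter less than $R$,
- has injectivity radius greater than $\epsilon$ at each point, and
- contains a representative of $\psi^k\gamma$ or $\psi^{-k}\gamma$ of length at most $L$.

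Then every composition $\phi_j\circ\dots\circ\phi_{N+k}$ is $e^\delta$-bi-Lipschitz at the points of $\mathcal K$.

All embeddings below preserve orientation, and bi-Lipschitz constants are pointwise. For homologous oriented closed surfaces $\Sigma,\Sigma'$ in one of these manifolds, let $[\Sigma,\Sigma']$ be the signed volume of a 3-chain with boundary $\Sigma'-\Sigma$. This is well defined and additive.

Fix a fiber $\Sigma_0\subset Q_\infty$ and a compact product neighborhood $U_0$ of it. Put $\Sigma_j=\Psi^j\Sigma_0$ and $U_j=\Psi^jU_0$. Orient the fibers so that $[\Sigma_{-k},\Sigma_k]=2k\operatorname{vol}(M_\psi)$.

**Lemma 8.1.** *For each $\eta>0$ there is $\delta\in(0,1)$ such that every marking-preserving $e^{4\delta}$-bi-Lipschitz embedding $f:U_j\to Q_\infty$ satisfies $|[\Sigma_j,f\Sigma_j]|<\eta$.*

*Proof.* Conjugating by $\Psi^j$, we may take $j=0$. Consider a sequence of such maps with $\delta\to0$. Their images have bounded diameter and contain representatives of $\gamma$ of bounded length, so they stay in a compact set.

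Any subsequential uniform limit is a local isometry on the interior of $U_0$ and is homotopic to the inclusion. A suitable lift extends to an isometry of $\mathbb H^3$ that commutes with the Kleinian group. This isometry fixes the limit set, which is the whole sphere, so it is the identity.

The maps therefore converge uniformly to the inclusion, with bounded derivatives. The volume swept out by the geodesic homotopy from $\Sigma_0$ to $f\Sigma_0$ thus tends to $0$. ∎

Fix $\eta>0$, and take $\delta$ from the lemma. By (I), for large $N$ the set $U_0$ has $e^\delta$-bi-Lipschitz embeddings into $Q_{N,\infty}$ and $Q_{\infty,N}$. For $k$ large depending on $N$, composing with the maps given by strong convergence yields $e^{2\delta}$-bi-Lipschitz embeddings into $Q_{N,N+2k}$ and $Q_{N+2k,N}$.

Both of these manifolds are $Q_{N+k}$ up to a change of marking. We thus obtain marking-preserving embeddings
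$$f_k^\pm:U_{\pm k}\to Q_{N+k}.$$
Their images satisfy the hypotheses of (II), with $\epsilon,R,L$ independent of $N$ and $k$. Fix $N$ so large that (II) applies.

Let $\partial_k^\pm$ be the boundary components of the convex core of $Q_{N+k}$. The volume of this core is
$$[\partial_k^-,f_k^-\Sigma_{-k}]+[f_k^-\Sigma_{-k},f_k^+\Sigma_k]+[f_k^+\Sigma_k,\partial_k^+].\tag{8.1}$$
The convex cores of $Q_{N,\infty}$ and $Q_{\infty,N}$ each have a single compact boundary surface. By (I), as $k\to\infty$, the first and third terms of (8.1) converge to the signed volumes between these boundary surfaces and the chosen images of $\Sigma_0$.

To estimate the middle term, fix $k$ and put $\Phi_j=\phi_{j-1}\circ\dots\circ\phi_{N+k}$. By (II), the maps $\Phi_jf_k^\pm$ are $e^{3\delta}$-bi-Lipschitz. Their images therefore stay a bounded distance, independent of $j$, from the closed geodesics $\psi^{\pm k}\gamma$ in $Q_j$.

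Since $Q_j\to Q_\infty$ strongly, for large $j$ these images lie in $G_j(C)$. Here $C\subset Q_\infty$ is a fixed compact product region, and the $G_j:C\to Q_j$ are marking-preserving embeddings whose bi-Lipschitz constants tend to $1$.

For large $j$, Lemma 8.1 applies to both maps $G_j^{-1}\Phi_jf_k^\pm$. So the signed volume between the resulting images of $\Sigma_{-k}$ and $\Sigma_k$ is within $2\eta$ of $2k\operatorname{vol}(M_\psi)$. Since $\Phi_j$ preserves volume, letting $j\to\infty$ gives
$$\big|\,[f_k^-\Sigma_{-k},f_k^+\Sigma_k]-2k\operatorname{vol}(M_\psi)\,\big|\le2\eta.$$

By (8.1), the upper and lower limits of $V(\psi^{-n}X,\psi^nX)-2n\operatorname{vol}(M_\psi)$ are finite and differ by at most $4\eta$. Since $\eta$ was arbitrary, the sequence converges. ∎
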